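\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\numberwithin{equation}{section}

\def\e{\varepsilon}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\N{\mathbb N}
\def\EE{\mathbb E}
\def\bE{\mathbf E}
\def\bP{\mathbf P}
\def\G{\mathcal G}
\def\Hh{H_{\rm hom}}
\def\tr{\operatorname{tr}}
\def\dv{\operatorname{div}}

\title{Homogenization of some non-coercive viscous Hamilton--Jacobi equations in time-dependent random media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove almost sure, locally uniform homogenization for uniformly parabolic Hamilton--Jacobi equations whose Hamiltonian is convex and Lipschitz in the gradient, but need not be coercive. The medium is stationary and has a finite range of dependence in time. No mixing or ergodicity is required in space. Coercivity is replaced by the requirement that, with positive probability, the admissible velocities at some point contain a ball, whose centre is arbitrary. In particular, the viscous G-equation homogenizes for every bounded flow of this type, compressible or not and of any strength, and for every bounded non-negative laminar speed. The effective Hamiltonian is obtained from control problems in which only the mean displacement is prescribed. The upper bound follows by concatenating their solutions. The lower bound follows by showing that exceptionally cheap starting points, if there were any, could be reached from typical ones.

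{\bf MSC codes:} 35B27, 35F21, 49L25, 60K37, 93E20

{\bf Keywords:} Stochastic homogenization, non-coercive Hamilton--Jacobi equations, G-equation, compressible flows
\end{abstract}

\section{Introduction}
We study the limit as $\e\to0^+$ of the solutions of
\begin{equation}\label{eq}
-\partial_tU_\e-\frac\e2\tr\Big(A\Big(\frac x\e,\frac t\e\Big)\nabla^2U_\e\Big)+H\Big(\frac x\e,\frac t\e,\nabla U_\e\Big)=0,\qquad x\in\R^d,\ t<T,
\end{equation}
with $U_\e(\cdot,T)=g$. The coefficients are random, $A$ is uniformly elliptic, and $H(y,s,p)$ is convex and Lipschitz in $p$. Up to a reversal of time, the model case is the viscous G-equation of turbulent combustion,
\begin{equation}\label{Geq}
\partial_tG_\e+V\Big(\frac x\e,\frac t\e\Big)\cdot\nabla G_\e+a\Big(\frac x\e,\frac t\e\Big)|\nabla G_\e|=\nu\e\Delta G_\e ,
\end{equation}
whose Hamiltonian fails to be coercive wherever the flow $V$ is at least as fast as the laminar speed $a$. The question is whether $U_\e$ converges to the solution of a deterministic problem
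\begin{equation}\label{hom}
-\partial_tU+\Hh(\nabla U)=0,\qquad U(\cdot,T)=g.
\end{equation}

For convex Hamiltonians with superlinear power growth, the answer is positive in time-independent stationary ergodic media \cite{LS05,KRV,AT}. In time-dependent media it is positive when $A$ is the identity \cite{KV}, when $A=0$ \cite{Schwab}, and when $H$ is superquadratic \cite{JST}. Some coercive Hamiltonians with linear growth are treated in \cite{AC}, in static media with a finite range of dependence.

Much less is known without coercivity. For $\nu=0$, equation \eqref{Geq} has been homogenized in periodic flows \cite{XY,CNS} and in static random flows \cite{NN,CS,Coo}. The results closest to ours concern time-dependent random flows, again with $\nu=0$. They are due to Burago, Ivanov and Novikov \cite{BIN}, for a finite range of dependence in time, and to Zhang and Zlato\v s \cite{ZZ}, for decaying correlations in time. In all these works $\dv V$ is zero or small. This forces reachable sets to grow in volume, and so provides a substitute for coercivity. A different class of non-coercive first-order equations, with oriented dynamics, is treated in \cite{DSZ}. For $\nu>0$ the periodic case is classical (see \cite{LXY}). To our knowledge, it has remained open whether \eqref{Geq}, or more generally \eqref{eq}, homogenizes in the presence of a large compressible random drift. Such a drift has sinks that capture trajectories and sources that repel them, whatever control is used.

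We give a positive answer for media with a finite range of dependence in time (Theorem \ref{main} and Corollary \ref{cor}). There is no condition on the divergence, the mean or the size of the drift, and the laminar speed may vanish on arbitrarily large sets. In this generality the statement is false for $\nu=0$ (see Section \ref{related}).

\smallskip
Our starting point is the variational method of Braides, Dal Maso and Le Bris \cite{BDL} for periodic quadratic Hamiltonians. They define the effective Lagrangian by a control problem in which the displacement is prescribed only in expectation, and in which the filtration and the Brownian motion are among the unknowns. They then glue independent copies of an almost minimizer, waiting between two copies until the path is in the correct position modulo $\Z^d$. A constraint in expectation is well suited to our problem, where the endpoint of a path cannot be prescribed. We take the expectation over the medium as well, and let distant time slabs of the medium supply the independent copies.

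Two difficulties have to be overcome. First, the position of the path at the end of a slab is correlated with the medium in the next one. We remove this correlation by waiting until the noise has spread the path uniformly over a lattice cube. This is a form of the splitting technique of \cite{Num}, used for random media in \cite{CZ,Shen}. It makes the expected costs almost subadditive (compare \cite{ZZ}) and gives an upper bound at all starting points.

The second difficulty is the lower bound. No uniform modulus of continuity is available for $U_\e$, so that rare starting points could a priori be much cheaper than typical ones, and an optimal control would look for them. We prove, using unique continuation, that any non-trivial amount of control allows one to steer the path in all directions around its mean velocity. A cheap point could then be reached from a typical one with a probability that does not depend on the scale, and this leads to a contradiction.

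\smallskip
The plan of the paper is the following. Section \ref{stat} contains the hypotheses and the results. In Section \ref{conc} we prove the concatenation lemma and construct $\Hh$. Section \ref{upper} gives the upper bound. The steering controls are built in Section \ref{steer} and used for the lower bound in Section \ref{lower}. We pass from affine to general data in Section \ref{values}, and discuss the hypotheses in Section \ref{related}. The classical facts that we use are collected in Section \ref{app}.

\section{Statement of the convergence theorem}\label{stat}
The medium is a random quadruple of continuous functions $A(y,s)$, $H(y,s,p)$, $b(y,s)\in\R^d$ and $\kappa(y,s)\ge0$, defined on a probability space $(\Sigma,\G,\bP)$ with expectation $\bE$. We denote by $\G_{\le k}$ and $\G_{\ge k}$ the $\sigma$-algebras generated by their values at times $s\le k$ and $s\ge k$. We assume that, for some constant $\Lambda\ge1$,

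\smallskip
(H1) $A$ is symmetric, $\Lambda^{-1}I\le A\le\Lambda I$, and $A$ is $\Lambda$-Lipschitz in $(y,s)$;

\smallskip
(H2) $H$ is convex and $\Lambda$-Lipschitz in $p$, and $|H(y,s,0)|\le\Lambda$;

\smallskip
(H3) $H(y,s,p)\ge-b(y,s)\cdot p+\kappa(y,s)|p|-\Lambda$, and $\bP(\kappa\not\equiv0)>0$;

\smallskip
(H4) the law of the medium is invariant under the translations of $\Z^{d+1}$;

\smallskip
(H5) $\G_{\le k}$ and $\G_{\ge k+1}$ are independent for every $k\in\Z$.

\smallskip\noindent
Any finite range of dependence in time is reduced to (H5) by rescaling $y$, $s$ and $\e$ by a common integer. Hypothesis (H4) covers both $\R^{d+1}$-stationary and periodic media. Note that (H2) and (H3) imply $|b|+\kappa\le\Lambda$.

The Lagrangian $L(y,s,\alpha)=\sup_p\{-\alpha\cdot p-H(y,s,p)\}$ satisfies
\begin{equation}\label{Lbounds}
L\ge-\Lambda,\qquad L=+\infty\ \hbox{ if }|\alpha|>\Lambda,\qquad L\le\Lambda\ \hbox{ if }|\alpha-b|\le\kappa .
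\end{equation}

\begin{definition}[control systems]
For a fixed medium, a control system consists of a filtered probability space, a Brownian motion $B$ with respect to its filtration, a progressively measurable process $\alpha$ with $|\alpha|\le\Lambda$, and a continuous adapted process $X$ such that $dX_s=\alpha_s\,ds+A^{1/2}(X_s,s)\,dB_s$. The expectation on this space is denoted by $\EE$.
\end{definition}

Let $Q=[0,1)^d$. For $n\in\N$ and $\xi\in\R^d$ we set
\begin{equation}\label{fn}
f_n(\xi)=\frac1n\inf\Big\{\bE\,\EE\int_0^nL(X_s,s,\alpha_s)\,ds:\ \bE\,\EE(X_n-X_0)=n\xi\Big\}.
\end{equation}
Here one chooses for each medium a control system with $X_0$ uniformly distributed on $Q$, in such a way that the two inner expectations are measurable. The choice may depend on the whole medium, including its future.

For Lipschitz $g$, the solution of \eqref{eq} is the strong solution of Proposition \ref{verif}, rescaled. For uniformly continuous $g$ it is obtained by uniform approximation.

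\begin{theorem}\label{main}
Assume {\rm(H1)--(H5)}. Then

\smallskip
{\rm(i)} for every $p\in\R^d$ there exists the limit
\begin{equation}\label{Hhom}
\Hh(p)=\lim_{n\to+\infty}\ \sup_{\xi\in\R^d}\{-p\cdot\xi-f_n(\xi)\}.
\end{equation}
The function $\Hh$ is convex and $\Lambda$-Lipschitz, and there exist $\xi_0\in\R^d$ and $\delta>0$ such that $\Hh(p)\ge-\xi_0\cdot p+\delta|p|-\Lambda$;

\smallskip
{\rm(ii)} almost surely, for every $T\in\R$ and every uniformly continuous $g$, the solutions $U_\e$ of \eqref{eq} converge locally uniformly in $\R^d\times(-\infty,T]$ to the viscosity solution of \eqref{hom}.
\end{theorem}

\begin{corollary}[the viscous G-equation]\label{cor}
Let $\nu>0$. Let $V$ and $a\ge0$ be continuous random fields, bounded by a constant, jointly $\Z^{d+1}$-stationary and with a finite range of dependence in time. Then there is a deterministic compact convex set $\mathcal K\subset\R^d$ with the following property. Almost surely, for every uniformly continuous $g$, the solutions of \eqref{Geq} with $G_\e(\cdot,0)=g$ converge locally uniformly to
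$$
G(x,t)=\min_{\xi\in\mathcal K}g(x-t\xi).
$$
The set $\mathcal K$ has non-empty interior unless $a\equiv0$ almost surely.
\end{corollary}

In the proofs, $c$ and $C$ are positive deterministic constants that may change from line to line. They never depend on the time horizon.

\section{Concatenation and the effective Hamiltonian}\label{conc}
Until Section \ref{values} we work with $\e=1$. In this section and in the next we do not use the condition $\bP(\kappa\not\equiv0)>0$.

For a Lipschitz function $\varphi$ and $s\le t$, let $S_{s,t}\varphi$ be the value at time $s$ of the solution of \eqref{eq} that equals $\varphi$ at time $t$. By Proposition \ref{verif},
\begin{equation}\label{value}
S_{s,t}\varphi(x)=\min\Big\{\EE\Big(\int_s^tL(X_r,r,\alpha_r)\,dr+\varphi(X_t)\Big):X_s=x\Big\},
\end{equation}
where the minimum is over all control systems and is attained by a feedback $\alpha_r=\beta(X_r,r)$. The operators $S_{s,t}$ are monotone, commute with the addition of constants, and satisfy $S_{s,t}=S_{s,r}S_{r,t}$.

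We write $P^\beta_{s,t}$ for the transition kernel of the diffusion with drift $\beta$, and $P^{[\varphi]}_{s,t}$ for that of the optimal feedback in \eqref{value}. Using this feedback as a competitor for another datum $\psi$ gives
\begin{equation}\label{tangent}
S_{s,t}\psi\le S_{s,t}\varphi+P^{[\varphi]}_{s,t}(\psi-\varphi).
\end{equation}

Let $\ell_p(y)=p\cdot y$ and $C_p=\Lambda(1+|p|)$. We define
$$
w^p_{s,t}=S_{s,t}\ell_p-\ell_p,\qquad m_p(n)=\bE\int_Qw^p_{0,n}\,dx,
$$
and omit the superscript $p$ when it is fixed. By \eqref{value}, $w^p_{s,t}$ is concave in $p$. By \eqref{Lbounds}, \eqref{value} and the properties of $S_{s,t}$,
\begin{equation}\label{wb}
|w^p_{s,t}|\le C_p(t-s),\qquad|w^p_{s,t}-w^p_{s,t'}|\le C_p|t-t'|,\qquad|w^p_{s,t}-w^q_{s,t}|\le\Lambda|p-q|(t-s).
\end{equation}
Let $s\le r\le t$. Applying \eqref{tangent} on $[s,r]$ to the data $\ell_p$ and $\ell_p+w_{r,t}$, in both orders, we obtain
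\begin{equation}\label{split}
w_{s,r}+\widetilde P_{s,r}\,w_{r,t}\ \le\ w_{s,t}\ \le\ w_{s,r}+P^{[\ell_p]}_{s,r}\,w_{r,t}.
\end{equation}
Here $\widetilde P$ is the kernel of the feedback that is optimal for $\ell_p$ on the whole of $[s,t]$. The kernel $P^{[\ell_p]}_{s,r}$ depends only on the medium between the times $s$ and $r$, whereas $\widetilde P_{s,r}$ also depends on its future. Finally, \eqref{Lbounds} gives
\begin{equation}\label{wait}
w_{s,t}\le C_p(r-s)+P^\beta_{s,r}\,w_{r,t}\qquad\hbox{ if }|\beta-b|\le\kappa .
\end{equation}

For a finite measure $\mu$ on $\R^d$, let $\overline\mu$ be the measure with constant density $\mu(z+Q)$ on each cube $z+Q$, $z\in\Z^d$. By Proposition \ref{gauss} there is $\gamma=\gamma(d,\Lambda)\in(0,1)$ such that
\begin{equation}\label{minor}
\mu P^b_{s,t}\ge\gamma\,\overline\mu\qquad\hbox{ if }1\le t-s\le2 .
\end{equation}
The measure $\overline\mu$ does not depend on the medium crossed between the times $s$ and $t$.

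\begin{lemma}[concatenation]\label{restart}
Let $C_p'=2C_p/\gamma$. For all integers $k$ and $n\ge0$, and every $\G_{\le k}$-measurable random measure $\mu\ge0$ with bounded mass, we have
$$
\bE\Big(\int w_{k,k+n}\,d\mu\ \Big|\ \G_{\le k}\Big)\le(m_p(n)+C'_p)\,\mu(\R^d).
$$
\end{lemma}

\begin{proof}
We argue by induction on $n$, the case $n=0$ being trivial. We may assume that $\mu$ is a probability measure. By \eqref{minor},
$$
\mu P^b_{k,k+1}=\gamma\overline\mu+(1-\gamma)\mu',
$$
where $\mu'$ is a $\G_{\le k+1}$-measurable probability measure. By \eqref{wait},
$$
\int w_{k,k+n}\,d\mu\le C_p+\gamma\int w_{k+1,k+n}\,d\overline\mu+(1-\gamma)\int w_{k+1,k+n}\,d\mu'.
$$
The function $w_{k+1,k+n}$ is independent of $\G_{\le k}$, and its integral over each lattice cube has expectation $m_p(n-1)$. Hence the first integral on the right has conditional expectation $m_p(n-1)$. By the inductive hypothesis at time $k+1$, the second has conditional expectation at most $m_p(n-1)+C'_p$. Since $m_p(n-1)\le m_p(n)+C_p$ by \eqref{wb}, the total is at most
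$$
m_p(n)+2C_p+(1-\gamma)C'_p=m_p(n)+C'_p.\qedhere
$$
\end{proof}

We integrate the second inequality in \eqref{split} over $Q$, and apply the lemma to the image of Lebesgue measure on $Q$ under $P^{[\ell_p]}_{0,n}$. This gives $m_p(n+n')\le m_p(n)+m_p(n')+C'_p$. By Fekete's lemma and \eqref{wb}, there exists
\begin{equation}\label{fekete}
h(p)=\lim_{n\to+\infty}\frac{m_p(n)}n\in[-C_p,C_p],\qquad\hbox{and}\qquad m_p(n)\ge nh(p)-C'_p .
\end{equation}
The function $h$ is concave and $\Lambda$-Lipschitz, and the convergence is locally uniform in $p$. Moreover, \eqref{fn} and \eqref{value} give $\inf_\xi\{f_n(\xi)+p\cdot\xi\}=m_p(n)/n$. Therefore the limit in \eqref{Hhom} exists, and $\Hh=-h$.

\section{Upper bound}\label{upper}
In this section $p$ is fixed and $h=h(p)$.

\begin{proposition}\label{up}
For every $\eta>0$ there exist $c,C>0$ such that, for all $n\in\N$,
$$
\bP\Big(\sup_Qw_{0,n}>n(h+\eta)\Big)\le Ce^{-cn}.
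$$
\end{proposition}

\begin{proof}
Fix $l\in\N$ such that $m_p(l)+C'_p\le l(h+\eta/4)$. Given $x\in\R^d$, we concatenate the optimal controls of consecutive slabs of length $l$. That is, we set $\mu_0=\delta_x$ and $\mu_{j+1}=\mu_jP^{[\ell_p]}_{jl,(j+1)l}$. Iterating the second inequality in \eqref{split}, we obtain
$$
w_{0,Jl}(x)\le\sum_{j=0}^{J-1}Z_j,\qquad Z_j=\int w_{jl,(j+1)l}\,d\mu_j .
$$
The measure $\mu_j$ is $\G_{\le jl}$-measurable, $Z_j$ is $\G_{\le(j+1)l}$-measurable, and $|Z_j|\le C_pl$. By Lemma \ref{restart}, $\bE(Z_j\mid\G_{\le jl})\le l(h+\eta/4)$. Azuma's inequality and \eqref{wb} yield
\begin{equation}\label{pointwise}
\bP\big(w_{0,n}(x)>n(h+\eta/2)\big)\le Ce^{-cn},
\end{equation}
uniformly in $x$.

Now let $a_n=(n-1)(h+\eta/2)$. By \eqref{wait} and the Gaussian upper bound,
$$
\sup_Qw_{0,n}\le C_p+a_n+C\int_{\R^d}e^{-c|y|^2}(w_{1,n}(y)-a_n)^+dy .
$$
By \eqref{pointwise} and \eqref{wb}, the last term has expectation at most $Cne^{-cn}$. The claim follows from Markov's inequality.
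\end{proof}

A union bound over the lattice cubes gives the first of the estimates
\begin{equation}\label{L1}
\bE\sup_{|x|\le Rn}(w_{0,n}(x)-nh)^+=o(n)\quad\hbox{ for every }R>0,\qquad\bE\int_Q|w_{0,n}-nh|\,dx=o(n).
\end{equation}
The second follows from the first, because $m_p(n)-nh=o(n)$. This way of combining a one-sided bound with the convergence of the mean is also used in \cite{LS10}.

\section{Construction of steering controls}\label{steer}
We apply Section \ref{conc} to two auxiliary Hamiltonians. Throughout, $e$ is a unit vector.

The first is $-b\cdot p$, which allows only the drift $b$. We set $u_n(y,s)=P^b_{s,n}\ell_e(y)$. For this Hamiltonian $w^p$ is linear in $p$, so that the limit in \eqref{fekete} is $p\cdot\xi_0$ for some $\xi_0\in\R^d$. Using \eqref{fekete} and Lemma \ref{restart} with both $p=e$ and $p=-e$, we get
\begin{equation}\label{twosided}
\Big|\bE\int\big(u_n(y,k)-e\cdot y-(n-k)e\cdot\xi_0\big)\,\mu(dy)\Big|\le C\,\bE\,\mu(\R^d)
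\end{equation}
for all integers $k\le n$ and all $\mu$ as in that lemma.

The second is $-b\cdot p+\kappa|p|$, which allows, at zero cost, all drifts with $|\alpha-b|\le\kappa$. We denote by $v^e_{s,t}$, $\widehat m_e(n)$ and $\widehat h(e)$ the corresponding quantities $w^e_{s,t}$, $m_e(n)$ and $h(e)$. Thus $v^e_{s,t}(x)$ is the least value of $e\cdot\EE(X_t-x)$ among these drifts.

\begin{lemma}[strict gain]\label{gain}
For every unit vector $e$ we have $\widehat h(e)<e\cdot\xi_0$.
\end{lemma}

\begin{proof}
Let $X$ be the diffusion with drift $b$ and with $X_0$ uniformly distributed on $Q$. We write $\overline\EE=\bE\,\EE$. Let $s\ge1$, and let $f\ge0$ be a $\G_{\ge s}$-measurable random function on $\R^d$ whose law is $\Z^d$-invariant. Then
\begin{equation}\label{typical}
\overline\EE f(X_s)\ge\gamma\,\bE\int_Qf\,dy .
\end{equation}
Indeed, let $k=\lfloor s\rfloor-1$ and let $\mu$ be the law of $X_k$ in the given medium. By \eqref{minor} the law of $X_s$ dominates $\gamma\overline\mu$, and $\overline\mu$ is independent of $f$.

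\smallskip
{\em Step 1: a bound for $\nabla u_n$.} Let $\Delta_j=e\cdot(X_{j+1}-X_j-\xi_0)$. We have $\overline\EE\Delta_j^2\le C$. The measures $\mu_j^\pm(dy)=\EE(\Delta_j^\pm;X_{j+1}\in dy)$ are $\G_{\le j+1}$-measurable and have bounded mass. By the Markov property and \eqref{twosided}, applied to $\mu^\pm_j$ with $k=j+1$,
$$
\Big|\overline\EE\Big(\Delta_j\sum_{i=j+1}^{n-1}\Delta_i\Big)\Big|\le C .
$$
Hence $\overline\EE(\sum_{j<n}\Delta_j)^2\le Cn$. Given the medium and $X_0$, the mean of $e\cdot X_n$ is $u_n(X_0,0)$. By It\^o's isometry,
\begin{equation}\label{L2}
\overline\EE\int_0^n|\nabla u_n(X_s,s)|^2ds\le\Lambda\,\overline\EE\,|e\cdot X_n-u_n(X_0,0)|^2\le\Lambda\,\overline\EE\Big(\sum_{j<n}\Delta_j\Big)^2\le Cn .
\end{equation}

{\em Step 2: if there is no gain, $\kappa\nabla u_n$ is small.} Suppose that $\widehat h(e)\ge e\cdot\xi_0$. Let $u_n^-(y,s)=e\cdot y+v^e_{s,n}(y)$ and $D=u_n-u_n^-$. Then $D\ge0$ and $D(\cdot,n)=0$. By \eqref{twosided} and by \eqref{fekete} for $\widehat m_e$, we have $\overline\EE D(X_0,0)\le C$, independently of $n$. The equations for $u_n$ and $u_n^-$ give
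$$
dD(X_s,s)=-\kappa|\nabla u_n^-|\,ds+\nabla D\cdot A^{1/2}dB_s .
$$
Here and below the integrands are evaluated at $(X_s,s)$. It follows that
$$
\overline\EE\int_0^n\kappa|\nabla u_n^-|\,ds\le C,\qquad\overline\EE D(X_s,s)\le C\quad\hbox{ for }0\le s\le n.
$$
It\^o's formula for $\log(1+D)$ gives $\overline\EE\int_0^n|\nabla D|^2(1+D)^{-2}ds\le C$. By H\"older's inequality,
$$
\overline\EE\int_0^n|\nabla D|^{2/3}ds\le\Big(\overline\EE\int_0^n\frac{|\nabla D|^2}{(1+D)^2}\,ds\Big)^{1/3}\Big(\overline\EE\int_0^n(1+D)\,ds\Big)^{2/3}\le Cn^{2/3}.
$$
Since $\min\{1,\kappa|\nabla u_n|\}\le\kappa|\nabla u^-_n|+(\Lambda|\nabla D|)^{2/3}$, we conclude that
\begin{equation}\label{small}
\overline\EE\int_0^n\min\{1,\kappa|\nabla u_n|\}\,ds\le Cn^{2/3}.
\end{equation}

{\em Step 3: passage to the limit.} We set
$$
I_N=\bE\int_{Q\times(0,1)}|\nabla u_N|^2\,dy\,ds,\qquad J_N=\bE\int_{Q\times(0,1)}\min\{1,\kappa|\nabla u_N|\}\,dy\,ds.
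$$
By \eqref{typical} and stationarity in time, \eqref{L2} and \eqref{small} imply $\sum_{N<n}I_N\le Cn$ and $\sum_{N<n}J_N\le Cn^{2/3}$. Hence there is a sequence of indices $N$ along which $I_N$ is bounded and $J_N\to0$. By stationarity in space, along a subsequence $\nabla u_N$ converges to some $F$ weakly in $L^2(\Sigma\times B_R\times(0,1))$ for every $R$, and $\kappa\nabla u_N\to0$ in $L^1$ of the same sets. Therefore $\kappa F=0$.

Let $\widetilde b=b-\frac12\dv A$, which is bounded. The equation for $u_N$ reads
\begin{equation}\label{lin}
\partial_su+\tfrac12\dv(A\nabla u)+\widetilde b\cdot\nabla u=0 .
\end{equation}
Thus $F_N=\nabla u_N$ is curl-free and $\partial_sF_N+\nabla\big(\frac12\dv(AF_N)+\widetilde b\cdot F_N\big)=0$ in the sense of distributions. These linear identities pass to the weak limit. So, almost surely, $F=\nabla u$ for a weak solution $u$ of \eqref{lin} in $\R^d\times(0,1)$. By interior regularity, $u\in W^{2,1}_{2,\rm loc}$.

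By (H3), (H4) and the continuity of $\kappa$, there is a non-trivial compact interval $I\subset(0,1)$ such that the event
$$
\mathcal E=\{\hbox{there exists $y$ with $\kappa(y,s)>0$ for all $s\in I$}\}
$$
has positive probability. On $\mathcal E$, the field $F$ vanishes on a cylinder $B\times I$, where $B$ is a ball. By \eqref{lin}, $u$ is constant there. By Proposition \ref{ucp}, $F=0$ in $\R^d\times I$ almost surely on $\mathcal E$.

On the other hand, $u_N(y,s)-e\cdot y$ is bounded and $\Z^d$-stationary, and $\mathcal E$ is invariant under the translations of $\Z^d$. When we integrate $\nabla u_N-e$ over $Q$, the contributions of opposite faces therefore cancel in expectation, and
$$
\bE\Big(1_{\mathcal E}\int_{Q\times I}\nabla u_N\,dy\,ds\Big)=|I|\,\bP(\mathcal E)\,e .
$$
In the limit the left-hand side vanishes, which is a contradiction.
\end{proof}

Since $\widehat h$ is continuous, there is $\delta>0$ such that $\widehat h(e)\le e\cdot\xi_0-4\delta$ for all unit vectors $e$. By \eqref{Lbounds}, $w^p_{0,n}\le\Lambda n+|p|\,v^{p/|p|}_{0,n}$. This gives the lower bound for $\Hh$ in Theorem \ref{main}(i), whose proof is now complete.

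The convergence $\widehat m_e(n)/n\to\widehat h(e)$ is uniform in $e$. By Lemma \ref{restart} we can therefore fix $l_0\in\N$ such that
\begin{equation}\label{drift}
\bE\int v^e_{k,k+l_0}\,d\mu\le l_0(e\cdot\xi_0-3\delta)\,\bE\,\mu(\R^d)
\end{equation}
for all $e$, and all $k$ and $\mu$ as in that lemma. We now concatenate the corresponding controls, choosing $e$ at each step so as to move back towards a prescribed line. This is Blackwell's approachability strategy \cite{Bla}, and we estimate it by an exponential moment as in \cite{Haj}.

\begin{proposition}[steering]\label{steering}
There exists $R_0>0$ with the following property. For every $n\in l_0\N$ and every $z$ with $|z-n\xi_0|\le\delta n$, there is a $\G_{\le n}$-measurable probability kernel $K_z$ such that

\smallskip
{\rm(i)} $K_z(x,\cdot)$ is the law at time $n$ of a control system with $X_0=x$, and $w^p_{0,t}\le C_pn+K_zw^p_{n,t}$ for all $p$ and all $t\ge n$;

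\smallskip
{\rm(ii)} $\bE\,K_z(x,B_{R_0}(z))\ge\frac12$ for every $x\in Q$.
\end{proposition}

\begin{proof}
We write $l=l_0$, $\xi=z/n$ and $y_j=jl\xi$. The parameters $\theta\in(0,1]$ and $R_1\ge1$ will be chosen below. Let $y\mapsto e(y)$ be a Borel map with finitely many values, all unit vectors, such that $|e(y)-y/|y||\le\theta$ for $y\ne0$. If the path is at $x$ at time $jl$, we use on $[jl,(j+1)l]$ the feedback that is optimal for $v^{e(x-y_j)}_{jl,(j+1)l}$. Let $K_z$ be the product of the resulting kernels. Property (i) follows by iterating \eqref{wait}.

To prove (ii), suppose that $X_{jl}=x$, and set $y=x-y_j$ and $\Delta=X_{(j+1)l}-x-l\xi$. Then
$$
X_{(j+1)l}-y_{j+1}=y+\Delta,\qquad\EE(e(y)\cdot\Delta)=v^{e(y)}_{jl,(j+1)l}(x)-l\,e(y)\cdot\xi .
$$
By Proposition \ref{gauss}, $\EE\big((1+|\Delta|^2)e^{|\Delta|}\big)\le C$, where $C$ depends on $l$. For $|y|\ge R_1$ we have
$$
|y+\Delta|-|y|\le e(y)\cdot\Delta+\theta|\Delta|+\frac{|\Delta|^2}{2R_1}.
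$$
Using $e^{\theta r}\le1+\theta r+\theta^2r^2e^{|r|}$ with $r=|y+\Delta|-|y|$, we deduce that
$$
\EE\,e^{\theta|y+\Delta|}\le e^{\theta|y|}\Big(1+\theta\big(v^{e(y)}_{jl,(j+1)l}(x)-l\,e(y)\cdot\xi\big)+C\theta\Big(\theta+\frac1{R_1}\Big)\Big).
$$
We choose $\theta$ and $R_1$ so that $C(\theta+1/R_1)\le\delta l$ and $\theta\delta l<1$. For $|y|<R_1$ the left-hand side is bounded by a constant.

Let $\mu_j$ be the law of $X_{jl}$ in the given medium. It is $\G_{\le jl}$-measurable. For each of the values $e$ of $e(\cdot)$, we apply \eqref{drift} to the measure
$$
e^{\theta|x-y_j|}\,1_{\{|x-y_j|\ge R_1,\ e(x-y_j)=e\}}\,\mu_j(dx).
$$
Since $|\xi-\xi_0|\le\delta$, the numbers $M_j=\bE\,\EE\,e^{\theta|X_{jl}-y_j|}$ satisfy $M_{j+1}\le(1-\theta\delta l)M_j+C$. If $X_0\in Q$, they are therefore bounded independently of $j$, $n$ and $z$. As $y_{n/l}=z$, property (ii) follows from Markov's inequality.
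\end{proof}

\section{Lower bound}\label{lower}
We again fix $p$ and write $h=h(p)$. We first exclude exceptionally cheap starting points.

\begin{proposition}\label{nowell}
For all $\eta,R>0$ we have
$$
\lim_{N\to+\infty}\bP\Big(\inf_{|x|\le RN}w_{0,N}(x)<N(h-\eta)\Big)=0 .
$$
\end{proposition}

\begin{proof}
For $k\in\Z$ and $z\in\Z^d$ we set
$$
Y_{k,N}(z)=\int_{z+Q}(Nh-w_{k,k+N})^+dy .
$$
We claim that, for all $\eta,R>0$,
\begin{equation}\label{claim}
\lim_{N\to+\infty}\bP\Big(\max_{|z|\le RN}Y_{0,N}(z)\ge\eta N\Big)=0 .
\end{equation}

Let $\rho\in(0,\frac12]$, to be chosen below. Let $n=n(N)\in l_0\N$ be such that $n/N\to\rho$, and set
$$
\mathcal Z=\{z\in\Z^d:|z-n\xi_0|\le\delta n\},\qquad\mathcal A_N=\Big\{\max_{z\in\mathcal Z}Y_{n+1,N}(z)\ge\eta N\Big\}.
$$
The lattice points of $\overline B_{RN}$ are covered by a number of integer translates of $\mathcal Z$ that is bounded as $N\to+\infty$. By stationarity, it is enough to show that $\bP(\mathcal A_N)\to0$. We order $\mathcal Z$, and let $\mathcal A_{N,z}$ be the event that $z$ is the first point with $Y_{n+1,N}(z)\ge\eta N$. These events form a partition of $\mathcal A_N$ and belong to $\G_{\ge n+1}$.

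Let $M=n+1+N$ and $W=w_{n+1,M}$. On $\mathcal A_{N,z}$ we steer the path towards $z$ until time $n$, and then use the drift $b$ for one unit of time. With $\Pi_z=K_zP^b_{n,n+1}$, Proposition \ref{steering}(i) and \eqref{wait} give, for $x\in Q$,
\begin{equation}\label{strategy}
w_{0,M}(x)\le C_p(n+1)+Nh+\Pi_z(W-Nh)^+(x)-\Pi_z(Nh-W)^+(x).
\end{equation}

By Proposition \ref{gauss}, the measure $\Pi_z(x,\cdot)$ gives mass at most $C/N$ to the set $\{|y|>(\Lambda+1)N\}$ when $N$ is large. Since $|W-Nh|\le2C_pN$, the third term on the right of \eqref{strategy} is at most
$$
\zeta_N=C+\sup_{|y|\le(\Lambda+1)N}(W(y)-Nh)^+ .
$$
This bound does not depend on $z$, and $\bE\zeta_N=o(N)$ by \eqref{L1}.

By the Gaussian lower bound, there is $c_0=c_0(d,\Lambda,R_0)>0$ such that $P^b_{n,n+1}(x',\cdot)$ has density at least $c_0$ on $z+Q$ whenever $x'\in B_{R_0}(z)$. Hence, on $\mathcal A_{N,z}$,
$$
\Pi_z(Nh-W)^+(x)\ge c_0\,\eta N\,K_z(x,B_{R_0}(z)).
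$$

We multiply \eqref{strategy} by the indicator of $\mathcal A_{N,z}$, integrate over $Q$, take expectations, and sum over $z$. By (H5), the kernel $K_z$ is independent of $\mathcal A_{N,z}$. Using Proposition \ref{steering}(ii) and $|h|\le C_p$, we obtain
$$
\bE\Big(1_{\mathcal A_N}\int_Q(w_{0,M}-Mh)\,dx\Big)\le\bP(\mathcal A_N)\Big(2C_p(n+1)-\frac{c_0\eta}2N\Big)+o(N).
$$
The left-hand side is $o(N)$ by \eqref{L1}. Since $c_0$ does not depend on $\rho$, we may choose $\rho\le c_0\eta/(8C_p)$. Then $\bP(\mathcal A_N)\to0$, and \eqref{claim} is proved.

To conclude, we use the first inequality in \eqref{split} and the Gaussian upper bound:
$$
w_{0,N+1}(x)\ge-C_p+Nh-C\sum_{z\in\Z^d}e^{-c|x-z|^2}Y_{1,N}(z).
$$
Since $Y_{1,N}\le2C_pN$, for $|x|\le RN$ the sum is at most $C+C\max_{|z|\le(R+1)N}Y_{1,N}(z)$. The proposition follows from \eqref{claim} and stationarity.
\end{proof}

We improve this to an exponential estimate by counting paths, as is done for greedy lattice animals \cite{CGGK}.

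\begin{proposition}\label{low}
For every $\eta>0$ there exist $c,C>0$ such that, for all $n\in\N$,
$$
\bP\Big(\inf_Qw_{0,n}<n(h-\eta)\Big)\le Ce^{-cn}.
$$
\end{proposition}

\begin{proof}
Given $l\in\N$, we say that $(j,z)\in\Z\times\Z^d$ is {\em bad} if $w_{jl,(j+1)l}<l(h-\eta)$ at some point of $l(z+Q)$. The probability $q_l$ of this event does not depend on $(j,z)$, and $q_l\to0$ as $l\to+\infty$ by Proposition \ref{nowell}. For a sequence $\pi=(z_0,\dots,z_{J-1})$ in $\Z^d$ with $z_0=0$, let $\mathcal N(\pi)$ be the number of indices $j$ for which $(j,z_j)$ is bad, and let $|\pi|=\sum_j|z_{j+1}-z_j|$.

For fixed $\pi$, the events corresponding to indices $j$ of the same parity are independent by (H5). By the Cauchy--Schwarz inequality, $\bE e^{\theta\mathcal N(\pi)}\le(1+q_le^{2\theta})^{J/2}$ for every $\theta>0$. Summing over $\pi$, we get
$$
\bP\big(\mathcal N(\pi)\ge\eta(J+|\pi|)\hbox{ for some }\pi\big)\le\Big(e^{-\theta\eta}(1+q_le^{2\theta})^{1/2}\sum_{z\in\Z^d}e^{-\theta\eta|z|}\Big)^J .
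$$
We choose $\theta$ so that $e^{-\theta\eta}\sum_ze^{-\theta\eta|z|}\le\frac14$, and then $l$ so that $q_le^{2\theta}\le3$. The right-hand side is then at most $2^{-J}$.

Consider a medium outside this exceptional event. Let $x\in Q$, let $X$ be the optimal process for $w_{0,Jl}(x)$, and define $\pi$ by $X_{jl}\in l(z_j+Q)$. By Proposition \ref{gauss}, $\EE|\pi|\le C_1J$, where $C_1$ depends only on $d$ and $\Lambda$. Iterating the first inequality in \eqref{split}, we obtain
$$
w_{0,Jl}(x)\ge\EE\sum_{j=0}^{J-1}w_{jl,(j+1)l}(X_{jl})\ge Jl(h-\eta)-2C_pl\,\EE\mathcal N(\pi)\ge Jl\big(h-\eta-2C_p(1+C_1)\eta\big).
$$
Since $\eta$ is arbitrary, the claim follows from \eqref{wb}.
\end{proof}

\section{Convergence of value functions}\label{values}
\begin{proposition}[affine data]\label{affine}
Almost surely, for every $p\in\R^d$,
$$
\lim_{\e\to0}\e\,w^p_{s/\e,t/\e}(x/\e)=-(t-s)\Hh(p),
$$
locally uniformly in $x$ and in $s\le t$.
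\end{proposition}

\begin{proof}
By \eqref{wb} it is enough to consider rational $p$, and $t-s$ bounded away from $0$. Propositions \ref{up} and \ref{low}, stationarity, a union bound and the Borel--Cantelli lemma show that, almost surely, for every $R\in\N$,
$$
\lim_{n\to+\infty}\ \max_{k\in\Z,\,|k|\le Rn}\ \sup_{|y|\le Rn}\Big|\frac{w_{k,k+n}(y)}n-h(p)\Big|=0 .
$$
By \eqref{wb}, replacing $t/\e$ by its integer part changes $w$ by at most $C_p$. Let $k=\lceil s/\e\rceil$. By \eqref{split}, $w_{s/\e,t/\e}(x/\e)$ lies, up to $C_p$, between two averages of $w_{k,t/\e}$. These averages give mass at most $C\e^2$ to the complement of $B_{1/\e}(x/\e)$, and $|w_{k,t/\e}|\le C/\e$. The claim follows.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{main}(ii)}]
We fix a medium for which Proposition \ref{affine} holds, and use the argument of Barles and Souganidis \cite{BS}. The solution operators of \eqref{eq} and \eqref{hom} are contractions in the uniform norm, so we may assume that $g$ is Lipschitz.

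Let $S^\e_{s,t}$ be the solution operator of \eqref{eq}. It satisfies \eqref{tangent}, with kernels that are the laws of $x+Y+M$, where $|Y|\le\Lambda(t-s)$ and $\EE|M|^2\le C\e(t-s)$. Comparing $g$ with the datum $0$, we find
$$
|U_\e(x,t)-g(x)|\le C(T-t)+C\sqrt{\e(T-t)}.
$$
Hence the upper and lower half-relaxed limits $U^*$ and $U_*$ of $U_\e$ satisfy $|U^*-g|+|U_*-g|\le C(T-t)$.

Let $\varphi$ be smooth, and suppose that $U^*-\varphi$ has a local maximum, equal to $0$, at $(x_0,t_0)$ with $t_0<T$. Along a sequence $\e\to0$ we choose $(x_\e,t_\e)\to(x_0,t_0)$ such that $U_\e(x_\e,t_\e)\to\varphi(x_0,t_0)$. Let $\tau>0$ be small, and set
$$
p=\nabla\varphi(x_0,t_0),\qquad\psi(y)=\varphi(x_0,t_0+\tau)+p\cdot(y-x_0).
$$
On the ball $B=B_{(\Lambda+1)\tau}(x_0)$ we have $U_\e(\cdot,t_0+\tau)\le\psi+C\tau^2+o(1)$ as $\e\to0$. Outside $B$ the difference $U_\e(\cdot,t_0+\tau)-\psi$ grows at most linearly, uniformly in $\e$. The kernels from $(x_\e,t_\e)$ to time $t_0+\tau$ have bounded second moments and give mass $O(\e)$ to the complement of $B$. Therefore \eqref{tangent} gives
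$$
U_\e(x_\e,t_\e)=S^\e_{t_\e,t_0+\tau}\big(U_\e(\cdot,t_0+\tau)\big)(x_\e)\le S^\e_{t_\e,t_0+\tau}\psi(x_\e)+C\tau^2+o(1).
$$
By Proposition \ref{affine}, in the limit we obtain
$$
\varphi(x_0,t_0)\le\varphi(x_0,t_0+\tau)-\tau\Hh(p)+C\tau^2 .
$$
Dividing by $\tau$ and letting $\tau\to0$, we see that $U^*$ is a subsolution of \eqref{hom}. The same argument, with the two data exchanged in \eqref{tangent}, shows that $U_*$ is a supersolution. Since $\Hh$ is Lipschitz, the comparison principle for \eqref{hom} (see \cite{BCD}) gives $U^*=U_*=U$.
\end{proof}

\begin{proof}[Proof of Corollary {\rm\ref{cor}}]
The function $U_\e(x,t)=G_\e(x,-t)$ solves \eqref{eq} with $T=0$, $A=2\nu I$ and $H=-b\cdot p+\kappa|p|$, where $b(y,s)=-V(y,-s)$ and $\kappa(y,s)=a(y,-s)$. If $\bP(a\not\equiv0)>0$, Theorem \ref{main} applies. If $a\equiv0$ almost surely, then $w^{-p}=-w^p$. In this case Proposition \ref{low} follows from Proposition \ref{up} applied to $-p$, and the proofs of this section are unchanged.

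In both cases $\Hh$ is convex and positively homogeneous of degree one. It is therefore the support function of a compact convex set $\mathcal K$, and the expression for $G$ is the Hopf--Lax formula. In the first case $\mathcal K$ contains a ball, by Theorem \ref{main}(i) and homogeneity.
\end{proof}

\section{Related settings}\label{related}
We first observe that the viscosity cannot be removed, even in periodic media. Let $d=2$, $A=0$ and
$$
H(y,p)=-b(y)\cdot p+|p|,\qquad b(y)=(3\cos2\pi y_2,\,-2\sin4\pi y_2).
$$
Hypotheses (H2)--(H5) hold. The controlled paths satisfy $|\dot y-b(y)|\le1$, so they cannot leave the strips $|y_2-k|\le\frac18$ and $|y_2-k-\frac12|\le\frac18$, $k\in\Z$. We have $\dot y_1\ge1$ in the strips of the first family and $\dot y_1\le-1$ in those of the second. For $g(x)=x_1$ it follows that $U_\e(x,t)-x_1\ge T-t$ when $x/\e$ lies in the first family, and $U_\e(x,t)-x_1\le-(T-t)$ when it lies in the second. Hence $U_\e$ has no locally uniform limit.

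Next, in contrast with the superlinear case, some decorrelation in time is a natural hypothesis when $H$ grows linearly. Bakhtin and Li \cite{BL} have constructed a stationary weakly mixing field $a(y,s)\in[1,2]$ on $\R\times\R$ for which the solutions of $\dot y=a(y,s)$ have no asymptotic speed. For $A=0$ and monotone data, this rules out homogenization for the coercive Hamiltonian $a(y,s)|p|$. We do not know how far (H5) can be weakened when $A$ is uniformly elliptic.

Finally, the condition on $\kappa$ is used only in Lemma \ref{gain}. Without it, the existence of $\Hh$, the uniform upper bound of Proposition \ref{up} and the $L^1$ convergence in \eqref{L1} for affine data remain valid. We do not know whether locally uniform convergence holds when the admissible velocities have empty interior at every point and $H$ is not affine. Convexity enters in an essential way through \eqref{split}, and our argument does not cover non-convex Hamiltonians.

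\section{Appendix: properties of uniformly parabolic equations}\label{app}
The following facts are classical. The medium is fixed and satisfies (H1) and (H2).

\begin{proposition}\label{gauss}
{\rm(i)} For every control system, $X_t-X_s=Y+M$, where $|Y|\le\Lambda(t-s)$, $\EE M=0$, $\EE|M|^2\le d\Lambda(t-s)$, and $\EE e^{\lambda\cdot M}\le e^{\Lambda|\lambda|^2(t-s)/2}$ for all $\lambda\in\R^d$.

\smallskip
{\rm(ii)} Let $\beta$ be a Borel function with $|\beta|\le\Lambda$. The equation $dX_s=\beta(X_s,s)\,ds+A^{1/2}(X_s,s)\,dB_s$ has a weak solution, which is unique in law and is a Markov process. For $1\le t-s\le2$, the density of its transition kernel $P^\beta_{s,t}(x,dy)$ lies between $ce^{-C|x-y|^2}$ and $Ce^{-c|x-y|^2}$, where $c$ and $C$ depend only on $d$ and $\Lambda$.
\end{proposition}

\begin{proof}
Claim (i) holds because the drift and the diffusion matrix are bounded. In (ii), existence and uniqueness follow from Girsanov's theorem. Since $A$ is Lipschitz, the generator can be written in divergence form with bounded first-order coefficients. The bounds on the density are then those of Aronson \cite{Aro}.
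\end{proof}

\begin{proposition}\label{verif}
Let $\varphi$ be Lipschitz and $s<t$. Equation \eqref{eq} with $\e=1$ has a unique continuous solution $u$ on $\R^d\times[s,t]$ with $u(\cdot,t)=\varphi$, with $\nabla u$ bounded, and with $u\in W^{2,1}_{q,\rm loc}(\R^d\times(s,t))$ for all $q<\infty$. It satisfies \eqref{value}. The minimum there is attained by the feedback $\beta(y,r)$ defined as the element of least norm of $-\partial_pH(y,r,\nabla u(y,r))$.
\end{proposition}

\begin{proof}
We write Duhamel's formula with the fundamental solution of $\partial_s+\frac12\tr(A\nabla^2)$ and use its gradient estimates \cite{Fri}. As $H$ is Lipschitz in $p$, this defines a contraction, on short time intervals, in the uniform norm of $\nabla u$. This gives existence, and the regularity follows from the interior $L^q$ estimates \cite{LSU}.

For every solution in the stated class and every control system with $X_s=x$, the It\^o--Krylov formula \cite{Kry} gives
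$$
\EE\varphi(X_t)-u(x,s)=\EE\int_s^t\big(H(X_r,r,\nabla u)+\alpha_r\cdot\nabla u\big)dr\ge-\EE\int_s^tL(X_r,r,\alpha_r)\,dr .
$$
Equality holds if $-\alpha_r\in\partial_pH(X_r,r,\nabla u)$. This proves \eqref{value}, and hence uniqueness.
\end{proof}

The same iteration of Duhamel's formula produces the kernels $P^\beta_{s,t}$. Consequently, for deterministic $\varphi$, the function $S_{s,t}\varphi$ and the kernels $P^{[\varphi]}_{s,t}$ and $P^b_{s,t}$ are jointly measurable in $x$ and in the restriction of the medium to $\R^d\times[s,t]$. They also commute with translations.

The last result is the spatial unique continuation property. We refer to \cite{SS} for $C^1$ leading coefficients and to \cite{EF} for Lipschitz ones.

\begin{proposition}\label{ucp}
Let $I$ be an open interval, let $b$ be bounded, and let $u\in W^{2,1}_{2,\rm loc}(\R^d\times I)$ solve $\partial_su+\frac12\tr(A\nabla^2u)+b\cdot\nabla u=0$. If $u$ is constant on $B\times I$ for some ball $B$, then $u$ is constant on $\R^d\times I$.
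\end{proposition}

\end{document}
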